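\documentclass[12pt]{amsart}
\usepackage{amssymb,mathtools,enumerate}
\newcommand{\E}{\mathrm{E}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\NC}{\mathit{NC}}
\newcommand{\cPS}{\mathcal{PS}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\K}{\kappa}
\newcommand{\hC}{(\mathrm{C}_R)}
\newcommand{\hS}{(\mathrm{S}_R)}
\newcommand{\hD}{(\mathrm{D}_R)}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Higher order moments of general Wigner matrices]{Higher order moments and free cumulants\\ of general Wigner matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
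We determine exactly which Wigner matrices, real or complex, have fluctuation moments of every order. Invariance under signed permutations turns out not to be necessary. For complex entries satisfying two families of moment conditions we find a closed formula for the higher order free cumulants: they are the first order free cumulants of a rescaling of the classical cumulants of $|x_{1,2}|^2$, up to explicit factors and a diagonal term. A version of the formula holds for real symmetric matrices.
\end{abstract}

\maketitle

\section{Introduction}

By Wigner's theorem \cite{W}, the eigenvalue distribution of a large self-adjoint matrix with independent entries depends on those entries only through their variance. The fluctuations remember more. The covariance of two traces, found by Khorunzhy, Khoruzhenko, and Pastur \cite{KKP} and expressed through annular pairings in \cite{MMPS}, involves the fourth moment of an entry. Mingo and Munoz George \cite{MM1} treated the third cumulant of three traces and wrote the answer in terms of the higher order free cumulants of \cite{CMSS}. This paper deals with every order, and with entries on which no symmetry is imposed.

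Throughout, $X_N=N^{-1/2}(x_{i,j})$ is a self-adjoint $N\times N$ matrix whose entries $x_{i,j}$, $i\le j$, are independent. Those with $i<j$ are copies of a complex random variable $x$, and those with $i=j$ are copies of a real random variable $d$. Both $x$ and $d$ are centred, have all moments, and do not depend on $N$. We call $X_N$ a \textit{Wigner matrix}. With $k_r$ denoting the classical cumulant, its \textit{moments of order $r$} are the limits, when they exist,
\[
\alpha_{m_1,\dots,m_r}=\lim_{N\to\infty}\alpha^{(N)}_{m_1,\dots,m_r},\qquad
\alpha^{(N)}_{m_1,\dots,m_r}=N^{r-2}k_r(\Tr X_N^{m_1},\dots,\Tr X_N^{m_r}).
\]
They are equivalent to the free cumulants $\K_{m_1,\dots,m_r}$, whose definition is recalled in \S\ref{sec:pp}.

The main theorem of \cite{MM1} concerns $r\le3$, under the assumptions $\E(x^2)=0$, $k_3(d)=0$ and $\E|x|^2=\E(d^2)=1$. In \cite[\S4]{MM1} it is guessed that moments of all orders exist only if $X_N$ is invariant under signed permutations. The closest work to ours is the sequel \cite{MM2}, which reaches every order when $d$ is Gaussian with the variance of $x$, and $x$ is $R$-diagonal, that is, $\E(x^a\bar x^b)=0$ for all $a\ne b$. There the leading graphs are shown to have a tree structure, and the non-zero free cumulants are written as $(-1)^a(2a-1)!!\,\delta_n$. The sequence $\delta_n$ is given by a recursion involving sums over partitions and partitioned permutations. For a non-Gaussian diagonal the $r^{th}$ cumulant of traces is in general of size $N^{1-r/2}$: see the bounds of Bao and Munoz George \cite{BM}, and the leading term found by Erd\H{o}s and Kolupaiev \cite{EK}.

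To state our results, fix $R\ge2$ and consider the following conditions.
\begin{itemize}
\item[$\hD$] $k_n(d)=0$ for $3\le n\le 2R-3$.
\item[$\hC$] $\E(x|x|^{2j})=\E(x^2|x|^{2j})=0$ for all $j\geq0$ with $2j+1<R$.
\item[$\hS$] $\E(x^a\bar x^b)=0$ whenever $a+b$ is odd and $a+b<R$.
\end{itemize}
Let $c_n=k_n(|x|^2,\dots,|x|^2)$, and let $\rho_1,\rho_2,\dots$ be the first order free cumulants of the sequence $c_n/(n-1)!$, so that
\begin{equation}\label{eq:rho}
\frac{c_n}{(n-1)!}=\sum_{\pi\in\NC(n)}\ \prod_{B\in\pi}\rho_{|B|}.
\end{equation}
By Lagrange inversion, $\rho_1=c_1$ and, for $n\ge2$,
\[
\rho_n=\frac{1}{1-n}\,[t^n]\,M(t)^{1-n},\qquad\text{where }M(t)=1+\sum_{j\ge1}\frac{c_j\,t^j}{(j-1)!}.
\]

\begin{theorem}[Main theorem]\label{thm:main}
Assume $\hD$ and $\hC$. Then the moments of order at most $R$ exist, and for $r\le R$
\begin{equation}\label{eq:main}
\K_{m_1,\dots,m_r}=\lambda_{m_1,\dots,m_r}+
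\begin{cases}k_{2r-2}(d)&\text{if }m_1+\dots+m_r=2r-2,\\0&\text{otherwise.}\end{cases}
\end{equation}
Here, if $2a$ of the indices equal $1$ and the rest equal $2$,
\[
\lambda_{m_1,\dots,m_r}=(-1)^a\,(2a-1)!!\;2^{n-1}(n-1)!\,\rho_n,\qquad n=r-a,
\]
with $(-1)!!=1$. For all other indices $\lambda_{m_1,\dots,m_r}=0$.
\end{theorem}

For $R=3$ the hypotheses are those of \cite{MM1}, without the normalization of the variances. We recover the values found there when the third moments of $x$ vanish. Otherwise $\K_{2,2,2}$ needs a correction, see Remark \ref{rem:three}. In the setting of \cite{MM2}, the theorem replaces the recursion by the closed form $2^{n-1}(n-1)!\rho_n$. It also removes the assumption of $R$-diagonality, and at each order it imposes only finitely many conditions.

Our second result settles the question of existence.

\begin{theorem}\label{thm:exist}
Let $X_N$ be any Wigner matrix.
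\begin{enumerate}[(i)]
\item Condition $\hD$ is necessary for the existence of the moments of order at most $R$. Together with either $\hC$ or $\hS$, it is sufficient.
\item The moments of all orders exist if and only if $d$ is Gaussian (possibly $0$) and at least one of the following holds:
\begin{itemize}
\item $\E(x|x|^{2j})=\E(x^2|x|^{2j})=0$ for all $j\ge0$;
\item $\E(x^a\bar x^b)=0$ whenever $a+b$ is odd.
\end{itemize}
\end{enumerate}
\end{theorem}

In particular a Gaussian diagonal is not enough. On the other hand, if $d$ is Gaussian and $x$ is uniform on the cube roots of unity, then all moments exist although $x$ and $-x$ have different laws. This disproves the guess in \cite{MM1}.

Real symmetric matrices fall outside both \cite{MM1} and \cite{MM2}. They obey the same formula after a rescaling.

\begin{theorem}\label{thm:real}
Let $x$ be real, and assume $\hD$ and $\hS$. For $r\le R$, the free cumulants of the sequence $2^{1-r}\alpha_{m_1,\dots,m_r}$ are given by \eqref{eq:main}, with each $c_n$ replaced by $2^{1-n}c_n$ and $k_{2r-2}(d)$ replaced by $2^{1-r}k_{2r-2}(d)$.
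\end{theorem}

For non-real $x$ satisfying $\hS$ but not $\hC$ we obtain the moments as a finite sum over graphs (Theorem \ref{thm:limit}), but no closed form. We do not claim that, for a fixed $R$, the conditions on $x$ are the weakest possible.

As in \cite{MMPS,MM1,MM2}, we expand the traces over closed walks and look for the graphs that survive in the limit. That these are planar graphs glued along edges is an idea of those papers, used also in \cite{BM}. The new difficulty is that edges may be traversed an odd number of times, so that there is no pairing from which to build a surface. We get around this by studying linear dependence between the walks modulo $2$. The surviving graphs are then summed by a formal Legendre transform. The generating function of the planar pieces never has to be computed, because it can be eliminated by comparison with the GUE.

Section \ref{sec:pp} recalls partitioned permutations and sets up sums over trees. Section \ref{sec:walks} introduces the walks, and Section \ref{sec:graphs} contains the graph theory. In Section \ref{sec:asym} we expand the moments, and in Section \ref{sec:leading} we find the leading order. Theorem \ref{thm:exist} is proved in Section \ref{sec:exist}. The limit graphs are counted in Section \ref{sec:count}, and Theorems \ref{thm:main} and \ref{thm:real} follow in Section \ref{sec:cumulants}.

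\section{Partitioned permutations and sums over trees}\label{sec:pp}

Let $m=m_1+\dots+m_r$, and let $\gamma\in S_m$ have $r$ cycles, consisting of consecutive intervals of lengths $m_1,\dots,m_r$. We write $\#(\cdot)$ for the number of blocks or cycles. The set $S_{\NC}(m_1,\dots,m_r)$ consists of the $\pi\in S_m$ with $\pi\vee\gamma=1_m$ and $\#(\pi)+\#(\pi^{-1}\gamma)=m+2-r$. The pairings in it form $\NC_2(m_1,\dots,m_r)$.

Let $\pi\in S_m$, and let $\cU$ be a partition whose blocks are unions of cycles of $\pi$. Following \cite[\S3]{MM1}, we have $(\cU,\pi)\in\cPS_{\NC}(m_1,\dots,m_r)$ when two conditions hold. First, the restriction of $\pi$ to each block of $\pi\vee\gamma$ belongs to the set $S_{\NC}$ of the cycles of $\gamma$ in that block. Second, the bipartite graph whose vertices are the blocks of $\cU$ and of $\pi\vee\gamma$, and whose edges are the cycles of $\pi$, is a tree. The free cumulants \cite{CMSS} are defined by
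\begin{equation}\label{eq:mc}
\alpha_{m_1,\dots,m_r}=\sum_{(\cU,\pi)\in\cPS_{\NC}(m_1,\dots,m_r)}\K_{(\cU,\pi)},
\end{equation}
where $\K_{(\cU,\pi)}$ has a factor $\K_{n_1,\dots,n_s}$ for each block of $\cU$ made of cycles of lengths $n_1,\dots,n_s$. The equations with $r\le R$ involve only cumulants of order at most $R$, and determine them uniquely.

We shall meet a second sum of this form, so we treat such sums abstractly. Let $v_1,v_2,\dots$ be indeterminates. We identify a symmetric array $F_{m_1,\dots,m_r}$ with the formal series
\[
F=\sum_{r\ge1}\frac1{r!}\sum_{m_1,\dots,m_r}F_{m_1,\dots,m_r}\,v_{m_1}\cdots v_{m_r}.
\]

\begin{definition}
Suppose that for each non-empty finite family $(m_j)_{j\in I}$ of positive integers we have a finite set of \textit{pieces}, compatibly with relabellings of $I$. Suppose each piece has a finite set of \textit{ports}, coloured $1$ or $2$. Let $A(z_1,z_2)$ be the series which counts pieces with a factor $z_i$ for each port of colour $i$.

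An \textit{assembly} of type $(m_1,\dots,m_r)$ consists of a partition of $[r]$, a piece on each of its blocks, and a partition $\cU$ of the set of all ports. We require that the bipartite graph whose vertices are the pieces and the blocks of $\cU$, and whose edges are the ports, be a tree.

Let $\Phi(p_1,p_2)$ be a formal series with $\Phi(0)=0$. A block of $\cU$ with $a$ ports of colour $1$ and $b$ of colour $2$ gets the weight $\partial_1^a\partial_2^b\Phi(0)$. We denote by $\Phi*A$ the series counting assemblies, each weighted by the product of the weights of its blocks.
\end{definition}

\begin{example}\label{ex:H}
Take as pieces the elements of $S_{\NC}$ whose cycles have length at most $2$, and as ports their cycles, coloured by length. Call the resulting series $H$. By \eqref{eq:mc}, $\Phi*H$ is the moment sequence with the following free cumulants: $\partial_1^a\partial_2^b\Phi(0)$ if the indices are $a$ ones and $b$ twos, and $0$ if some index exceeds $2$.
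\end{example}

The next lemma is the classical tree expansion of a Legendre transform.

\begin{lemma}\label{lem:legendre}
The equations $z=\nabla\Phi(p)$, $p=\nabla A(z)$ have a unique solution in formal series in $v$ such that $p$ has no constant term. For this solution,
\[
\partial_{v_m}(\Phi*A)=(\partial_{v_m}A)(z).
\]
If the coefficients of $\Phi$ are polynomials in parameters $y_i$, then also $\partial_{y_i}(\Phi*A)=(\partial_{y_i}\Phi)(p)$.
\end{lemma}

\begin{proof}
Since $A$ vanishes at $v=0$, the equations express the terms of $p$ of degree $n+1$ through those of degree at most $n$. This gives existence and uniqueness, even if the coefficients of $\Phi$ are themselves series in $v$.

Cutting the tree of an assembly at a port of colour $i$ leaves two parts. Let $p_i$ count the possible parts on the side of the piece, and let $z_i$ count those on the side of the block. A part of the first kind is a piece with a distinguished port, and a part of the second kind at each other port. Hence $p_i=\partial_iA(z)$. A part of the second kind is a set of parts of the first kind, so
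\[
z_i=\sum_{a,b\ge0}\partial_i\partial_1^a\partial_2^b\Phi(0)\frac{p_1^ap_2^b}{a!\,b!}=\partial_i\Phi(p).
\]
The series $\partial_{v_m}(\Phi*A)$ counts assemblies with a distinguished index $j$ for which $m_j=m$. Cutting at all ports of the piece containing $j$ gives the first formula.

The expression $\Phi(p)-p\cdot z+A(z)$ is stationary in $(p,z)$ at the solution. It therefore has the same $v$-derivatives as $\Phi*A$. Both vanish at $v=0$, so they are equal. Differentiating in $y_i$, and using stationarity again, gives the second formula.
\end{proof}

\section{Wigner matrices and closed walks}\label{sec:walks}

We use three facts about classical cumulants \cite[Lecture 11]{NS}. Mixed cumulants of independent variables vanish. Next,
\begin{equation}\label{eq:mob}
k_n(Y_1,\dots,Y_n)=\sum_{\sigma}(-1)^{\#(\sigma)-1}(\#(\sigma)-1)!\prod_{J\in\sigma}\E\Big(\prod_{j\in J}Y_j\Big),
\end{equation}
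where $\sigma$ runs over the partitions of $[n]$. Finally there is the \textit{product formula}. If each $Y_j$ is a product, then $k_n(Y_1,\dots,Y_n)$ is the sum, over the partitions of the set of all factors which connect $Y_1,\dots,Y_n$, of the product of the cumulants of the blocks.

\begin{definition}
A \textit{walk} of length $m$ is a sequence $(i_1,\dots,i_m)$ of vertices in $[N]$. Its \textit{steps} are $(i_1,i_2),\dots,(i_m,i_1)$, so all our walks are closed. A step $(i,i)$ is a \textit{loop}. Two indexed families of walks have the same \textit{shape} if they differ by an injective relabelling of the vertices.

A \textit{system} $W$ is a non-empty finite indexed family of walks of positive length without loops. It has $r_W$ walks and $m_W$ steps. Forgetting the directions and repetitions of the steps gives a simple graph $(V_W,E_W)$. We call $W$ \textit{linked} if it cannot be divided into two non-empty subfamilies with no common edge. The \textit{defect} of $W$ is
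\[
\delta(W)=\tfrac12m_W-r_W+2-|V_W|\ \in\tfrac12\mathbb Z .
\]
\end{definition}

\begin{notation}
Let $J\subseteq W$ be a subfamily and let $e=\{i,j\}$, $i<j$, be an edge. Suppose $J$ has $a$ steps $(i,j)$ and $b$ steps $(j,i)$. We call $a+b$ the \textit{multiplicity} and $a-b$ the \textit{charge} of $e$ in $J$. We say $J$ is \textit{balanced} if all its charges vanish. We put
\[
\xi_{J,e}=x_{i,j}^a\,x_{j,i}^b,\qquad \xi_J=\prod_e\xi_{J,e},\qquad k(W)=k_{r_W}(\xi_{\{w\}}:w\in W).
\]
\end{notation}

By independence, $\E(\xi_J)=\prod_e\E(\xi_{J,e})$, and $k(W)=0$ unless $W$ is linked. By \eqref{eq:mob}, if $k(W)\ne0$ then every walk of $W$ belongs to some $J$ with $\E(\xi_J)\ne0$.

\section{Graph theory}\label{sec:graphs}

Let $\partial J$ be the set of edges of odd multiplicity in $J$. We call $J$ \textit{even} if $\partial J=\emptyset$. The even subfamilies of $W$ form a vector space over $\mathbb F_2$ under symmetric difference, and we write $\nu(W)$ for its dimension.

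\begin{lemma}\label{lem:basic}
\begin{enumerate}[(i)]
\item If $\partial J$ is not empty, it has at least three edges. The same holds for the set of edges of non-zero charge in $J$.
\item If $W$ is linked, then $2\delta(W)\ge m_W-2|E_W|+2-2\nu(W)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The walks enter each vertex as often as they leave it, so neither set in (i) has a vertex of degree one. If non-empty, it therefore contains a cycle of a simple graph.

For (ii), $\partial$ is a linear map of rank $r_W-\nu(W)$ into the cycle space of the connected graph $(V_W,E_W)$. Hence $r_W-\nu(W)\le|E_W|-|V_W|+1$, which is the claim.
\end{proof}

\subsection{Bubbles and spheres}

\begin{definition}
An \textit{atom} is a minimal non-empty even subfamily. Consider the equivalence relation on atoms generated by having a walk in common. The union of a class is a \textit{bubble}. A bubble of defect $0$ is a \textit{sphere}.
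\end{definition}

Distinct bubbles have no walk in common, and a walk may lie in no bubble. A bubble, viewed as a system, is its own only bubble, and deleting it from $W$ does not change the other bubbles. Atoms are linked by minimality, and hence so are bubbles. Every even family is a disjoint union of atoms, so $\nu(W)$ is the sum of $\nu(P)$ over the bubbles $P$. A walk of length $2$ is always a sphere by itself.

The atoms are the circuits of a binary matroid, and the next proof uses the standard ear decomposition of a connected matroid (see \cite{Ox} for background).

\begin{lemma}\label{lem:bubble}
Every bubble $P$ satisfies
\[
m_P-2|E_P|\ge3(\nu(P)-1)\qquad\text{and}\qquad 2\delta(P)\ge\nu(P)-1\ge0.
\]
\end{lemma}

\begin{proof}
We grow a union of atoms $U\subseteq P$ while keeping $m_U-2|E_U|\ge3(\nu(U)-1)$. This holds for a single atom. If $U\ne P$, some atom $Z$ meets both $U$ and $P\setminus U$. Choose $Z$ so that $A=Z\setminus U$ is minimal under inclusion.

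Let $Z'\subseteq U\cup A$ be an atom meeting $A$. It is not contained in $A$, which is a proper subset of $Z$. So it meets $U$, and by minimality it contains $A$. Thus an even subfamily of $U\cup A$ either contains $A$ or avoids it, and $\nu(U\cup A)=\nu(U)+1$.

The set $\partial A=\partial(Z\cap U)$ is non-empty and contained in $E_U$. Hence $A$ has at least three steps along edges of $E_U$, and at least two along each new edge. So adding $A$ increases $m_U-2|E_U|$ by at least $3$. This proves the first inequality, and Lemma \ref{lem:basic}(ii) gives the second.
\end{proof}

\begin{lemma}\label{lem:sphere}
A sphere $P$ is an atom, and all its edges have multiplicity $2$. Among the $2^{r_P}$ ways of choosing a direction for each of its walks, exactly two make it balanced. The spheres with one walk are the double trees, that is, the walks which go once in each direction along every edge of a tree.
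\end{lemma}

\begin{proof}
Lemma \ref{lem:bubble} gives $\nu(P)=1$, so $P$ is an atom and its multiplicities are even. Lemma \ref{lem:basic}(ii) gives $m_P\le2|E_P|$, so they all equal $2$.

Take a polygon for each walk and glue the two sides lying over each edge. We get a connected closed surface with at least $|V_P|$ vertices. Its Euler characteristic is at least $|V_P|-m_P/2+r_P=2$, so it is the $2$-sphere. The balanced choices of directions are its two orientations.

For a single walk with all multiplicities $2$, the equation $\delta=0$ reads $|V_P|=|E_P|+1$. This gives the last statement.
\end{proof}

\subsection{Pruning}

Let $W$ be linked. A bubble $P\ne W$ is \textit{pendant} if it has exactly one edge in common with $W\setminus P$. This edge is its \textit{root}. In this case $W\setminus P$ is linked, and
\begin{equation}\label{eq:add}
\delta(W)=\delta(W\setminus P)+\delta(P)+\big(|V_P\cap V_{W\setminus P}|-2\big),
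\end{equation}
where the last term is non-negative.

We \textit{prune} $W$ by removing pendant bubbles, one at a time and in any fixed order, until none is left. The remaining system $C$ is the \textit{core}. Put $P_0=C$, and let $P_1,\dots,P_s$ be the removed bubbles in reverse order. Then, for $i\geq1$, the root of $P_i$ is the only edge it shares with $P_0\cup\dots\cup P_{i-1}$.

An edge of $P_i$ other than its root is an \textit{outer} edge of $P_i$. All edges of $P_0$ count as outer. If the root of $P_j$ is an outer edge of $P_i$, then $P_j$ is a \textit{child} of $P_i$. An outer edge of $P_i$ is used only by $P_i$ and by the children rooted on it.

The \textit{branch} at an edge $e$ of $C$ consists of the bubbles rooted at $e$ together with all their descendants. Different branches are disjoint. An edge of multiplicity $1$ in $C$ is called \textit{free}. A free edge is \textit{exposed} if its branch, which may be empty, contains only spheres.

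\begin{definition}
A \textit{tree of spheres} is a system made of spheres $P_0,\dots,P_s$, with no walks in common, such that each $P_i$, $i\ge1$, shares exactly one edge and exactly two vertices with $P_0\cup\dots\cup P_{i-1}$.
\end{definition}

\begin{remark}\label{rem:unique}
A tree of spheres determines its spheres. Indeed, if $J$ is even, then $\partial(J\cap P_s)=\partial(J\setminus P_s)$ has at most one edge, so it is empty. By induction $J$ is a union of some of the $P_i$. Thus the $P_i$ are the bubbles, and removing $P_s,\dots,P_1$ is a pruning. By \eqref{eq:add} the defect is $0$.
\end{remark}

\begin{theorem}\label{thm:defect}
Let $W$ be linked, with core $C$.
\begin{enumerate}[(i)]
\item If $C$ is a bubble, then $\delta(W)\ge0$, with equality only if $W$ is a tree of spheres.
\item Otherwise $2\delta(W)\ge2-f'$, where $f'$ is the number of exposed edges.
\end{enumerate}
\end{theorem}

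\begin{proof}
Part (i) follows from \eqref{eq:add} and Lemma \ref{lem:bubble}.

For (ii), let $Q_1,\dots,Q_h$, $h\ge0$, be the bubbles of $C$, and let $f$ be the number of free edges. For $e\in E_C$, let $n_e$ be the number of the $Q_i$ which use $e$, and let $a_e$ be the multiplicity of $e$ in $C\setminus\bigcup Q_i$. Then
\[
m_C-2|E_C|=\sum_{i}\big(m_{Q_i}-2|E_{Q_i}|\big)+\sum_{e\in E_C}(2n_e+a_e-2).
\]
Call $e$ shared if $n_e\ge2$, or if $n_e=1$ and $a_e\ge1$. A shared edge contributes at least $n_e$ to the last sum. Since $C$ is linked and $Q_i$ is neither pendant nor equal to $C$, each $Q_i$ has at least two shared edges. So the shared edges contribute at least $2h$. Each free edge contributes $-1$, and every other edge at least $0$. By Lemma \ref{lem:bubble},
\[
m_C-2|E_C|\ge3(\nu(C)-h)+2h-f\ge2\nu(C)-f .
\]
Lemma \ref{lem:basic}(ii) now gives $2\delta(C)\ge2-f$. The branch at each of the $f-f'$ free edges which are not exposed contains a bubble of defect at least $\frac12$. We conclude by \eqref{eq:add}.
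\end{proof}

\section{Asymptotic expressions for the moments}\label{sec:asym}

Expand each $\Tr X_N^{m_j}$ as a sum over walks $w_j$. Deleting the loops of $w_j$ leaves either a walk without loops or a single vertex, which we call a \textit{point} and for which we put $\xi=1$. The monomial of $w_j$ is the product of this $\xi$ and of one diagonal entry for each loop. The product formula gives
\begin{equation}\label{eq:expand}
\alpha^{(N)}_{m_1,\dots,m_r}=N^{r-2-m/2}\sum_{w_1,\dots,w_r}\ \sum_{\sigma,\tau}\ \prod_{I\in\sigma}k(W_I)\prod_{B\in\tau}k_{|B|}(d).
\end{equation}
Here $\sigma$ is a partition of $[r]$, and $W_I$ is $(w_j)_{j\in I}$ with its loops deleted. Also, $\tau$ is a partition of the set of loops in which the loops of each block lie at one vertex. Let $\Lambda$ be the bipartite graph whose vertices are the blocks of $\sigma$ and of $\tau$ and whose edges are the loops. The sum is restricted to those $\sigma,\tau$ for which $\Lambda$ is connected.

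In a non-zero term, $\tau$ has no singletons and each $W_I$ is either a linked system or a single point. A single point has $k(W_I)=1$ and $\delta(W_I)=0$.

We group the terms by their \textit{diagram}. This consists of $\sigma$, $\tau$, and the shape of $(w_j)_{j\in I}$ for each $I\in\sigma$ separately. There are finitely many diagrams. Given one, take the disjoint union of its shapes and, for each $B\in\tau$, identify the vertices carrying the loops in $B$. Let $V^*$ be the resulting vertex set. The terms with this diagram correspond to the maps $V^*\to[N]$ which induce an injective labelling of each shape.

\begin{lemma}\label{lem:order}
A diagram with $\ell$ loops contributes $O(N^{\epsilon})$ to \eqref{eq:expand}, where
\[
\epsilon=\big(\#(\sigma)-1-\tfrac12\ell\big)-\sum_{I\in\sigma}\delta(W_I).
\]
\end{lemma}

\begin{proof}
As $\Lambda$ is connected,
\begin{equation}\label{eq:vstar}
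|V^*|\le\sum_{I}|V_{W_I}|-(\#(\sigma)-1).
\end{equation}
By the definition of the defect, the right side is $\epsilon-(r-2-m/2)$.
\end{proof}

The next lemma will be used to evaluate the weights.

\begin{lemma}\label{lem:factor}
Let $P_0,\dots,P_s$ come from a pruning of $W$, and suppose that $\E(\xi_J)=0$ unless $J$ is a union of some of the $P_i$. Let $n_e$ be the number of the $P_i$ which use $e$. Then
\begin{equation}\label{eq:factor}
k(W)=\prod_{e\in E_W}k_{n_e}\big(\xi_{P_i,e}:e\in E_{P_i}\big).
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq:mob}, $k(W)=k_{s+1}(\xi_{P_0},\dots,\xi_{P_s})$. By the product formula and independence, this is a sum over families of partitions $\sigma_e$ of $\{i:e\in E_{P_i}\}$ which together connect $\{0,\dots,s\}$. Such a family must satisfy $\sum_e(n_e-\#(\sigma_e))\ge s$. But $\sum_e(n_e-1)=s$, so each $\sigma_e$ has a single block.
\end{proof}

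\section{The leading order of $\alpha^{(N)}_{m_1,\dots,m_r}$}\label{sec:leading}

In this section we assume either $\hC$ or $\hS$, and $W$ is a linked system with at most $R$ walks. We say that $J$ \textit{splits} $P$ if $\emptyset\ne J\cap P\ne P$.

\begin{lemma}\label{lem:vanish}
Let $\mathcal B$ be a branch containing only spheres or, if $W$ is a tree of spheres, the set of all its spheres. If $\E(\xi_J)\ne0$, then $J$ splits no member of $\mathcal B$. Under $\hC$, the members of $\mathcal B$ contained in $J$ are also balanced.
\end{lemma}

\begin{proof}
When working under $\hC$, call $P\in\mathcal B$ bad if $J\cap P$ has an edge of non-zero charge. When working under $\hS$, call it bad if $J\cap P$ has an edge of odd multiplicity. Spheres are atoms, so it suffices to show that no $P$ is bad.

Otherwise choose a bad $P$ with no bad child. By Lemma \ref{lem:sphere} it has at least two walks, so it has at most $R-2$ children. By Lemma \ref{lem:basic}(i), at least two of the edges which make it bad are outer. One of these, $e$, is the root of at most $(R-2)/2$ children. Each of those children is contained in $J$ or disjoint from it. Let $j$ of them be contained in $J$, so that $2j+1<R$.

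Under $\hS$, the monomial $\xi_{J,e}$ has degree $2j+1$. Under $\hC$, the $j$ children are balanced, so $\xi_{J,e}$ is a copy of $x|x|^{2j}$ or $x^2|x|^{2j}$, or of the conjugate of one of these. In both cases $\E(\xi_{J,e})=0$, a contradiction.
\end{proof}

\begin{proposition}\label{prop:leading}
If $k(W)\ne0$, then $\delta(W)\ge0$, with equality only if $W$ is a tree of spheres. For a tree of spheres, $k(W)$ is given by \eqref{eq:factor}. In particular:
\begin{enumerate}[(i)]
\item under $\hC$, it is $\prod_ec_{n_e}$ if all the spheres are balanced, and $0$ otherwise;
\item if $x$ is real, it is $\prod_ec_{n_e}$.
\end{enumerate}
\end{proposition}

\begin{proof}
For the first claim, Theorem \ref{thm:defect} leaves only the case in which the core $C$ is not a bubble and $f'\ge2$. We show that $\delta(W)>0$ in this case.

Let $e$ be exposed. Choose $J$ containing the walk of $C$ through $e$, with $\E(\xi_J)\ne0$, and suppose $J$ contains $j$ of the spheres rooted at $e$. By Lemma \ref{lem:vanish}, $\xi_{J,e}$ has degree $2j+1$, and under $\hC$ the charge of $e$ in $J$ is $\pm1$. Hence $2j+1\ge R$. Counting walks,
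\[
R\ge r_W\ge r_C+f'\,\frac{R-1}2\ge R.
\]
So $C$ is a single walk, $f'=2$, and all branches other than the two exposed ones are empty. Thus $C$ has exactly two free edges, and $\nu(C)=0$. The set $\partial C$ contains a third edge, whose multiplicity must be at least $3$. Therefore $m_C-2|E_C|\ge-1$, and Lemma \ref{lem:basic}(ii) gives $\delta(W)\ge\delta(C)\ge\frac12$.

For a tree of spheres, Lemma \ref{lem:vanish} supplies the hypothesis of Lemma \ref{lem:factor}. If $P_i$ is balanced, or if $x$ is real, then $\xi_{P_i,e}$ is the squared modulus of the entry at $e$. Under $\hC$, an unbalanced sphere makes $\E(\xi_J)$ vanish for every $J$ which meets it, and so $k(W)=0$.
\end{proof}

\begin{definition}
A \textit{limit graph} is a diagram in which $\tau$ is a pairing, $\Lambda$ is a tree, and each $W_I$ is a point or a tree of spheres. For an injective labelling of $V^*$, the number $\prod_Ik(W_I)$ depends only on the relative order of the labels. The \textit{weight} of the limit graph is its average over the $|V^*|!$ orders.
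\end{definition}

\begin{notation}
Let $t(m,n)$ be $c_1^{(m-n)/2}$ times the number of non-crossing partitions of $[m]$ with a distinguished block of size $n$ and all other blocks of size $2$. It is $0$ if there are none. Put
\[
T_{m_1,\dots,m_r}=\sum_{\substack{n_1+\dots+n_r=2r-2\\ n_1,\dots,n_r\ge1}}\ \prod_{j=1}^r t(m_j,n_j).
\]
\end{notation}

\begin{theorem}\label{thm:limit}
Assume $\hD$, and either $\hC$ or $\hS$. For $r\le R$ the limit $\alpha_{m_1,\dots,m_r}$ exists. It is the sum of the weights of the limit graphs, plus $k_{2r-2}(d)\,T_{m_1,\dots,m_r}$ if $r=R\ge3$.
\end{theorem}

\begin{proof}
Consider a diagram with a non-zero term. By Proposition \ref{prop:leading} all its defects are non-negative.

If $\tau$ is a pairing, the connectedness of $\Lambda$ gives $\ell/2\ge\#(\sigma)-1$, with equality exactly when $\Lambda$ is a tree. So $\epsilon\le0$, with equality only for limit graphs. For a limit graph, \eqref{eq:vstar} is an equality and no two vertices of the same shape are identified. All but $O(N^{|V^*|-1})$ labellings are injective, so its contribution tends to its weight.

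If $\tau$ has a block of size at least $3$, then $\hD$ gives $\ell\ge2R-2\ge2(\#(\sigma)-1)$. Again $\epsilon\le0$. Equality forces $\#(\sigma)=r=R\ge3$, and $\tau$ must be a single block of size $2r-2$ meeting every walk. Each walk must also reduce to a point or a double tree. The contribution vanishes unless all the loops of each shape lie at one vertex. In that case it tends to $k_{2r-2}(d)$ times a factor $c_1$ for each edge of each tree.

It remains to count these shapes. Double trees correspond to non-crossing pairings of their steps, the vertices of the tree being the regions into which the pairs cut the disc. The loops lie at one vertex exactly when they can be added to the pairing as one block without creating a crossing. So the walks of length $m_j$ with $n_j$ loops have total weight $t(m_j,n_j)$.
\end{proof}

\section{Existence of the moments}\label{sec:exist}

Theorem \ref{thm:limit} gives the sufficiency in both parts of Theorem \ref{thm:exist}. A real variable whose cumulants of order at least $3$ vanish is Gaussian. So the next two propositions complete the proof of that theorem.

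\begin{proposition}
If the moments of order at most $R$ exist, then $\hD$ holds.
\end{proposition}

\begin{proof}
Let $n\ge3$ be minimal with $k_n(d)\ne0$, and suppose $n\le2R-3$. Write $n=a+2b$ with $a\in\{3,4\}$. Then $a+b\le R$. Take $a$ indices equal to $1$ and $b$ equal to $2$. Only the diagonal entries contribute, and
\[
\alpha^{(N)}_{1,\dots,1,2,\dots,2}=N^{a/2-1}\,k_{a+b}(d,\dots,d,d^2,\dots,d^2).
\]
In the product formula only pairings and the one-block partition can have non-zero weight. A pairing has $a/2+b<a+b-1$ blocks, too few to connect the arguments. Hence the right side is $N^{a/2-1}k_n(d)$, which diverges.
\end{proof}

\begin{proposition}
Suppose that $d$ is Gaussian and that $x$ satisfies neither of the conditions in Theorem \ref{thm:exist}(ii). Then some $\alpha^{(N)}_{m_1,\dots,m_r}$ tends to infinity.
\end{proposition}

\begin{proof}
Let $g\ge0$ be minimal such that $\E(x^{2g+1}|x|^{2j})\ne0$ for some $j$, and let $a$ be the least such $j$. If $g\ge1$, the failure of the first condition gives a least $b$ with $\E(x^2|x|^{2b})\ne0$. If $g=0$, put $b=0$. For $i\ne j$ let
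\[
\omega_{i,j}=\E(x_{i,j}^{2g+1}|x_{i,j}|^{2a}),\qquad\theta_{i,j}=\E(x_{i,j}^2|x_{i,j}|^{2b}).
\]
We take one index equal to $4$, then $8g$ indices equal to $3$, and $4a+8gb$ indices equal to $2$. Let $W$ be one of the systems $W_I$ in a non-zero term of \eqref{eq:expand}. Call a walk \textit{long} if its length is at least $3$. Then $W$ has at most $8g+1$ long walks.

\smallskip\noindent
\textbf{Step 1.} \textit{The branch at an exposed edge $e$ has at least $2g$ long walks. If it has exactly $2g$, they form $g$ unbalanced spheres rooted at $e$, with two walks each.}

Choose $J$ containing the core walk through $e$, with $\E(\xi_J)\ne0$. An edge of odd multiplicity in $J$ must have charge at least $2g+1$ in absolute value. Note also that a sphere which is split or unbalanced has at least two walks, all of them long.

Suppose $J$ splits a sphere of the branch, and choose such a sphere $P$ with no split child. Two outer edges of $P$ have multiplicity $1$ in $J\cap P$. Each of them must be the root of at least $g$ unbalanced children, so the branch has at least $4g+2$ long walks. If $J$ splits no sphere of the branch, then $e$ itself is the root of at least $g$ unbalanced spheres. The claim follows.

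\smallskip\noindent
\textbf{Step 2.} \textit{The systems with $\delta(W)\le-1$.}

By Theorem \ref{thm:defect} there are at least four exposed edges. Any core walk through such an edge is long. By Step 1 the core has exactly one long walk. That walk passes through four distinct edges, so it is a square. The core has no walk of length $2$, since this would be pendant.

By Step 1 again, each side of the square is the root of $g$ spheres, each consisting of two walks going around one triangle in the same direction. All other walks have length $2$. By \eqref{eq:add}, $\delta(W)\ge-1$, with equality exactly when the four corners and the $4g$ apexes of the triangles are distinct.

If $J$ splits one of the triangular spheres, then $g\geq1$ and the outer edges of that sphere have charge $\pm1$, so $\E(\xi_J)=0$. Hence Lemma \ref{lem:factor} applies. Consider an edge carrying $n$ walks of length $2$, and evaluate its factor by \eqref{eq:mob}, looking at the block which contains the first argument.
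\begin{itemize}
\item On an outer edge of a triangle, directed from $i$ to $j$, the factor is $k_{n+1}(x_{i,j}^2,|x_{i,j}|^2,\dots,|x_{i,j}|^2)$. It is $0$ if $n<b$, and $\theta_{i,j}$ if $n=b$.
\item On a side $(i,j)$ of the square, the first argument is $x_{i,j}$. The factor is $0$ unless all $g$ triangular spheres on this side run from $i$ to $j$ and $n\ge a$. In that case, for $n=a$, it is $\omega_{i,j}$.
\end{itemize}
Only $4a+8gb$ walks of length $2$ are available. So all these lower bounds on $n$ are attained, $I=[r]$, and there are no loops.

\smallskip\noindent
\textbf{Step 3.} \textit{Summation.}

Since $d$ is Gaussian, $\tau$ is a pairing and $\epsilon\le-\sum_I\delta(W_I)$. A system of negative defect has at least three exposed edges, and hence at least $6g+1$ long walks. So at most one $W_I$ has negative defect. It follows that every diagram not described in Step 2 has $\epsilon\le\frac12$.

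Once the corners and apexes are chosen, the number of ways to assign the walks to their places and to choose their starting points is a positive constant. Dropping the requirement that the $4+4g$ vertices be distinct changes the total contribution by $O(1)$. So, for some $c>0$,
\[
\alpha^{(N)}_{m_1,\dots,m_r}=c\,N^{-3}\,\Tr(Y^4)+O(N^{1/2}),\qquad
Y_{i,j}=\omega_{i,j}\Big(\frac1N\sum_{l\ne i,j}\theta_{j,l}\,\theta_{l,i}\Big)^g,
\]
where $Y_{i,i}=0$ and a zeroth power is $1$. The matrix $Y$ is self-adjoint.

If $l$ is not between $i$ and $j$, then $\theta_{j,l}\theta_{l,i}=|\theta_{1,2}|^2$. Put $\mu=\omega_{1,2}|\theta_{1,2}|^{2g}\ne0$. For a small fixed $\beta>0$ and all large $N$, we therefore have $|Y_{i,j}-\mu|\le|\mu|/2$ whenever $i\le\beta N<j\le2\beta N$. Testing $Y$ against the indicator vectors of these two intervals gives $\|Y\|\ge c'N$ with $c'>0$. Hence $\Tr(Y^4)\ge(c'N)^4$, and $\alpha^{(N)}_{m_1,\dots,m_r}\to\infty$.
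\end{proof}

\section{Counting the limit graphs}\label{sec:count}

We now define a second class of pieces. A piece is the shape of a family of walks which, when its loops are deleted, becomes either a balanced sphere or a single point. Its ports of colour $1$ are its loops, and its ports of colour $2$ are the edges of the sphere. Let $S(z_1,z_2)$ be the series of these pieces. It does not depend on $x$ or $d$. Put
\[
\eta=k_2(d),\qquad K(t)=\sum_{n\ge1}\frac{c_nt^n}{n!},\qquad
\Psi(q_1,q_2)=\frac\eta2\,q_1^2+\frac12K(2q_2).
\]
Thus $\Psi$ gives weight $\eta$ to a block of two loops, weight $2^{n-1}c_n$ to a block of $n$ edges, and weight $0$ to any other block.

\begin{lemma}\label{lem:count}
Let $r\le R$. Under $\hC$, the total weight of the limit graphs is $(\Psi*S)_{m_1,\dots,m_r}$. If $x$ is real and $\hS$ holds, it is $2^{r-1}(\widetilde\Psi*S)_{m_1,\dots,m_r}$, where $\widetilde\Psi$ is formed from $\eta/2$ and $2^{1-n}c_n$.
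\end{lemma}

\begin{proof}
Assume $\hC$. By Proposition \ref{prop:leading} we need only count limit graphs whose spheres are balanced. Such a graph gives an assembly. The pieces are its points and spheres together with their loops, and are well defined by Remark \ref{rem:unique}. The blocks are the pairs of $\tau$ and, for each edge $e$ of each $W_I$, the set of copies of $e$ in the spheres of $W_I$. The graph of this assembly is a tree, because it arises from the tree $\Lambda$ by replacing each vertex $I$ with a tree.

Conversely, take an assembly whose blocks are pairs of loops or sets of edges. The pairs give $\tau$, and the components left after removing them give $\sigma$. To recover the shapes we must superpose the edges in each block. For a block of $n$ edges there are $2^{n-1}$ ways to match their endpoints. Every choice gives trees of spheres, and different choices give different shapes. Each resulting limit graph has weight $\eta^{\#(\tau)}\prod c_{n_e}$. This proves the first statement.

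For real $x$ the same argument applies, with all spheres allowed as pieces. Reversal of walks is an action of $\{\pm1\}^{s}$ on the pieces with $s$ walks, and it preserves the numbers of ports. By Lemma \ref{lem:sphere}, exactly two group elements take a given piece to a balanced one. By double counting, there are $2^{s-1}$ times as many pieces as balanced pieces. An assembly with $h$ pieces therefore acquires a factor $2^{r-h}$. Since its graph is a tree, $h-1=\sum_{B\in\cU}(|B|-1)$. So the factor is $2^{r-1}\prod_B2^{1-|B|}$, as required.
\end{proof}

We next relate $S$ to the series $H$ of Example \ref{ex:H}. This is a relation between simple planar maps and all planar maps, in the spirit of Tutte's substitution method \cite{T}. We obtain it by applying what we have proved to the GUE.

\begin{lemma}\label{lem:gue}
We have $H(y_1,y_2)=\Psi_y*S$, where
\[
\Psi_y(q_1,q_2)=y_1q_1+\frac{y_2}2\,q_1^2-\frac12\log(1-2y_2q_2).
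\]
\end{lemma}

\begin{proof}
Consider the GUE with $\E|x|^2=\E(d^2)=y_2>0$. It satisfies $\hC$ and $\hD$ for all $R$, with $\eta=y_2$ and $K(t)=-\log(1-y_2t)$. By Theorem \ref{thm:limit} and Lemma \ref{lem:count}, its moments are $\Psi_{(0,y_2)}*S$. By the genus expansion they are also $y_2^{m/2}|\NC_2(m_1,\dots,m_r)|$; see for instance \cite[Cor.~1.7]{MM2}. All coefficients are polynomials in $y_2$, so the lemma holds when $y_1=0$.

In $H$ the variable $y_1$ marks the fixed points of $\pi$. In $\Psi_y*S$ it marks the loops which form blocks by themselves. On either side these objects can be deleted, or inserted at arbitrary positions, without affecting the defining conditions, provided no cycle of $\gamma$ and no walk becomes empty. By connectedness, a cycle or walk can consist entirely of such objects only if $r=1$, and this gives the single term $y_1^{m_1}$. So the coefficients $F$ of both sides satisfy
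\[
F_{m_1,\dots,m_r}(y_1,y_2)=\mathbf 1_{r=1}\,y_1^{m_1}+\sum_{1\le n_j\le m_j}F_{n_1,\dots,n_r}(0,y_2)\prod_{j=1}^r\binom{m_j}{n_j}y_1^{m_j-n_j}.
\]
Hence they agree.
\end{proof}

\section{The moments and cumulants of every order}\label{sec:cumulants}

\begin{theorem}\label{thm:identity}
Let $\eta,c_1,c_2,\dots$ be arbitrary numbers, and define $\rho_n$ by \eqref{eq:rho}. Then $\Psi*S=\Phi*H$, where
\[
\Phi(p_1,p_2)=\frac\eta2\,p_1^2+\sum_{n\ge1}\frac{\rho_n}{2n}\,(2p_2-p_1^2)^n .
\]
\end{theorem}

\begin{proof}
Let $\rho(s)=\sum_{n\ge1}\rho_ns^{n-1}$. The functional form of \eqref{eq:rho} is $M(t)=1+tM(t)\rho(tM(t))$, see \cite[Lecture 10]{NS}. Also $M(t)=1+tK'(t)$. So, with $s=tM(t)$ and $y_2=\rho(s)$, we have the identities of formal series
\begin{equation}\label{eq:ids}
s=\frac t{1-y_2t},\qquad K'(t)=\frac{y_2}{1-y_2t}.
\end{equation}

Let $(q,z)$ solve $z=\nabla\Psi(q)$, $q=\nabla S(z)$. Substitute $t=2q_2$ in \eqref{eq:ids}, and put $y_1=(\eta-y_2)q_1$. Then $y=(y_1,y_2)$ is a pair of series in $v$. Below, all derivatives are taken before this value of $y$ is substituted. We have
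\[
\nabla\Psi_y(q)=\Big(y_1+y_2q_1,\ \frac{y_2}{1-y_2t}\Big)=(\eta q_1,K'(t))=\nabla\Psi(q)=z .
\]
By uniqueness, $(q,z)$ is also the solution of the equations of Lemma \ref{lem:legendre} for $\Psi_y$ and $S$. That lemma and Lemma \ref{lem:gue} give
\[
(\partial_{v_m}H)(y)=(\partial_{v_m}S)(z),\qquad
p:=\nabla H(y)=\Big(q_1,\ \frac{q_1^2+s}2\Big).
\]
Hence $2p_2-p_1^2=s$, and
\[
\nabla\Phi(p)=\big((\eta-\rho(s))p_1,\ \rho(s)\big)=y .
\]
So $(p,y)$ solves the equations of Lemma \ref{lem:legendre} for $\Phi$ and $H$. Therefore
\[
\partial_{v_m}(\Phi*H)=(\partial_{v_m}H)(y)=(\partial_{v_m}S)(z)=\partial_{v_m}(\Psi*S)
\]
for every $m$. Both series vanish at $v=0$, so they are equal.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The series $\Phi$ is even in $p_1$. For $n=a+b\geq1$, the sum over $n$ in $\Phi$ contributes to $\partial_1^{2a}\partial_2^b\Phi(0)$ the amount
\[
(2a)!\,b!\,\frac{\rho_n}{2n}\binom na(-1)^a2^b=(-1)^a(2a-1)!!\,2^{n-1}(n-1)!\,\rho_n .
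\]
The term $\frac\eta2p_1^2$ adds $k_2(d)$ when the indices are $(1,1)$. This is the last term of \eqref{eq:main} for $r=2$. That term is absent for $r=1$, and it vanishes for $3\le r<R$ by $\hD$.

Insert the numbers \eqref{eq:main} into the right side of \eqref{eq:mc}, with $r\le R$. By Example \ref{ex:H} we obtain $(\Phi*H)_{m_1,\dots,m_r}$, plus the effect of the term $k_{2R-2}(d)$ if $R\ge3$. That term enters only through a block of $\cU$ containing $R$ cycles of $\pi$. The tree condition then forces $r=R$ and $\pi\in\NC(m_1)\times\dots\times\NC(m_r)$. The block has one cycle from each factor, and every other block of $\cU$ is a single cycle. The only non-zero first order cumulant is $\K_2=c_1$, so the effect is to add $k_{2r-2}(d)\,T_{m_1,\dots,m_r}$.

By Theorem \ref{thm:identity}, Lemma \ref{lem:count} and Theorem \ref{thm:limit}, the total is $\alpha_{m_1,\dots,m_r}$. Since \eqref{eq:mc} determines the free cumulants, they are given by \eqref{eq:main}.
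\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:real}]
By Theorem \ref{thm:limit} and Lemma \ref{lem:count}, the number $2^{1-r}\alpha_{m_1,\dots,m_r}$ is $(\widetilde\Psi*S)_{m_1,\dots,m_r}$, plus $2^{1-r}k_{2r-2}(d)T_{m_1,\dots,m_r}$ if $r=R\ge3$. The rescaling leaves $c_1$, and hence $T$, unchanged. Theorem \ref{thm:identity} holds for arbitrary parameters, so the previous proof applies.
\end{proof}

\begin{example}
Let $\E|x|^2=1$, and assume $(\mathrm C_4)$ and $(\mathrm D_4)$. Up to permutation of the indices, the free cumulants of order at most $4$ vanish except for $\K_2=1$, $\K_{1,1}=k_2(d)-1$, and
\begin{align*}
\K_{2,2}&=2(c_2-1), & \K_{2,1,1}&=k_4(d)-\K_{2,2},\\
\K_{2,2,2}&=4(c_3-6c_2+4), & \K_{2,2,1,1}&=k_6(d)-\K_{2,2,2},\\
\K_{1,1,1,1}&=3\K_{2,2}, & \K_{3,1,1,1}&=k_6(d),
\end{align*}
\[
\K_{2,2,2,2}=8(c_4-12c_3-12c_2^2+60c_2-30).
\]
So from order four on, an index larger than $2$ can occur. This does not happen in \cite{MM1} or \cite{MM2}.
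\end{example}

\begin{remark}\label{rem:three}
Take the model of \cite{MM1}, and write $k_4=k_4(x,x,\bar x,\bar x)$ and $k_6=k_6(x,x,x,\bar x,\bar x,\bar x)$. The product formula gives $c_2=k_4+1$ and
\[
c_3=k_6+6k_4+2+|\E(x^3)|^2+9\,|\E(x|x|^2)|^2 .
\]
Theorem \ref{thm:main} with $R=3$ then yields $\K_{2,2}=2k_4$ and $\K_{2,1,1}=k_4(d)-2k_4$, as in \cite{MM1}, together with
\[
\K_{2,2,2}=4k_6+4\,|\E(x^3)|^2+36\,|\E(x|x|^2)|^2 .
\]
The last two terms come from dividing six steps into two blocks of three, a case which is not included in the enumeration in \cite[\S7]{MM1}. As a check, let $x$ be uniform on the cube roots of unity, so that $k_4=-1$ and $k_6=3$. The off-diagonal part of $\Tr X_N^2$ is constant, so $\alpha_{2,2,2}=0$. This agrees with our value $4c_3$, whereas $\K_{2,2,2}=4k_6$ would give $4(k_6+6k_4+2)=-4$.
\end{remark}

\end{document}
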